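# Quantifier elimination with canonical parameters in ordered abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cluckers and Halupczok proved that every definable set in an ordered abelian group is the union of a family of quantifier-free sets, indexed by a definable set in auxiliary ordered sorts. We strengthen this theorem. The variables may range over cosets of three explicit kinds of subgroups, and all parameters can be chosen algebraic over the code of the set. Consequently, every ordered abelian group weakly eliminates imaginaries in these coset sorts, with no restriction on rank. A relative version holds after adding arbitrary families of convex subgroups with arbitrary structure on them.

## 1. Introduction

### Known results

Gurevich and Schmitt [Sch], and in a many-sorted language Cluckers and Halupczok [CH, Theorems 1.8 and 1.13], proved quantifier elimination for ordered abelian groups relative to certain coloured chains of convex subgroups, the *spines*. Gurevich [G] also analysed the theory with quantifiers over all convex subgroups.

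These theorems describe a set in terms of group elements over which it is already defined. They do not provide parameters intrinsic to the set. Finding such parameters requires a classification of imaginaries.

The best explicit classification we know is due to Vicaría [V]. For groups of bounded regular rank, that is, with finite spines, she proved weak elimination of imaginaries in the sorts $G/H$ and $G/(H+nG)$, with $H$ a definable convex subgroup. Derakhshan and Hrushovski [DH] treat products of structures, and Liccardo [L] proves negative results. Wells [W] described definable functions into the quotients used below as a step towards the general case, and notes that the existing results do not cover all ordered abelian groups. We settle the general case.

### The language

A *convex expansion* of an ordered abelian group $G$ is obtained by adding any number of sorts whose elements are convex subgroups of $G$, the membership relations, and arbitrary relations among the new sorts. If nothing is added, $G$ is *pure*. We work in a monster model $\mathcal G$ of a convex expansion. The closures dcl and acl are taken in $\mathcal G^{\rm eq}$, and $\ulcorner X\urcorner$ is the code of $X$.

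For each formula $\delta(x,z)$, let $\Gamma_\delta$ be the imaginary sort consisting of $\{0\}$ and those sets $\delta(G,z)$ that are convex subgroups. Let $\Gamma$ be the collection of these sorts, with all $\emptyset$-definable relations among them. Its elements are the definable convex subgroups.

As in [CH], for a convex subgroup $H$ put
$$H^{[n]}=\bigcap_{H'\supsetneq H,\ H'\text{ convex}}(H'+nG),$$
an empty intersection being $G$. The *basic groups* with parameter $H\in\Gamma$ are
$$N_H=H,\qquad N_H=H+p^rG,\qquad N_H=H^{[p^s]}+p^rG,$$
where $p$ is prime and $1\le r\le s$. The expression used, including $p,r,s$, is the *shape*. The *modulus* is $0$ in the first case and $p^r$ in the others.

For each shape and each $\Gamma_\delta$ there is a *coset sort*
$$\{(H,a+N_H):H\in\Gamma_\delta,\ a\in G\}.$$
We call its elements *cosets* and write $\rho$ for the projection to $H$. The group $G$ is a coset sort, and each $H\in\Gamma$ is interdefinable with the coset $(H,H)$.

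For $k\in\mathbb Z$, let $k_H$ be $k$ times a representative of the least positive element of $G/H$ if there is one, and $0$ otherwise. The sets $k_H+N_H$ are the *standard cosets*.

For a tuple $\xi$ of cosets and an integer linear form $\lambda$, put $\lambda(\xi)=\{\lambda(x):x_i\in\xi_i\}$. The *atoms* are
$$\lambda(\xi)\subseteq k_\theta+N_\theta,\qquad \lambda(\xi)>0,\qquad \rho(\xi_i)=\theta,$$
where $\theta$ is a $\Gamma$-variable. An inequality involving sets means that it holds for all their elements.

### Results

**Theorem A.** Let $X$ be a set of tuples $(\xi,\eta)$, definable with parameters in a convex expansion, where $\xi$ ranges over coset sorts and $\eta$ over sorts of $\Gamma$. Then $X$ is defined by a formula
$$\bigvee_{i=1}^{l}\exists\theta\,\big((\theta,\eta)\in W_i\ \wedge\ \psi_i(\xi,C,\theta)\big).\tag{1}$$
Here $C$ is a finite tuple of cosets, $\theta$ is a tuple of $\Gamma$-variables, each $W_i$ is definable in $\Gamma$, and each $\psi_i$ is a conjunction of atoms and negated atoms. For fixed $\eta$, the sets $\psi_i(\cdot,C,\theta)$ with $(\theta,\eta)\in W_i$ are pairwise disjoint. Moreover:

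1. If $X$ is given by a formula without parameters, then (1) needs no parameters, and one formula (1) works in all convex expansions of the given language.
2. In general, $C$ and the codes $\ulcorner W_i\urcorner$ can be chosen in $\operatorname{acl}(\ulcorner X\urcorner)$.
3. If $G$ is pure, these $W_i$ are definable over $\Gamma\cap\operatorname{acl}(\ulcorner X\urcorner)$, and $\Gamma$ lies in the definable closure of the auxiliary sorts of [CH].

**Theorem B.** Every pure ordered abelian group weakly eliminates imaginaries in the coset sorts: for each imaginary $e$ there is a finite tuple $C$ of cosets with $C\in\operatorname{acl}(e)$ and $e\in\operatorname{dcl}(C)$. Every convex expansion weakly eliminates imaginaries in the coset sorts together with $\Gamma^{\rm eq}$.

Formula (1) is the family union form of [CH]. For variables in $G$, part 1 is close to the results of [CH, G, Sch]; what it adds is the coset variables. The main new statements are parts 2 and 3 and Theorem B. For finite spines, Theorem B recovers Vicaría's weak elimination theorem. Section 7 shows that acl cannot be replaced by dcl, and that the auxiliary sorts of [CH] must be enlarged.

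Section 3 adapts the treatment of inequalities in [CH] and the Baur–Monk counting argument for modules. Coding a set through a suitably invariant type is an idea of Hrushovski (see [J]), used in relative form in [HR]. We obtain the type from a minimal closed invariant set of global types, so density of definable types is not needed.

## 2. Basic groups

Write $\langle d\rangle$ for the convex subgroup generated by $d$. For $d>0$,
$$\langle d\rangle+nG=[d,(n+1)d]+nG.\tag{2}$$
Hence $H^{[n]}$ is uniformly definable from $H$. For $y\notin nG$, let $s_n(y)$ be the largest convex subgroup $S$ with $y\notin S+nG$. It equals $\{d:y\notin\langle d\rangle+nG\}$, so it too is uniformly definable.

**(A1) Chains.** For a shape of modulus $m$ and any convex subgroup $H'\supsetneq H$,
$$H+mG\subseteq N_H,\qquad k_H+N_H\subseteq H'+mG.$$
Also $H^{[p^{s+1}]}\subseteq H^{[p^s]}$. Thus the basic groups of a given modulus form a chain.

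**(A2) Limits.** Fix a shape of modulus $m$ and a nonempty definable $U\subseteq\Gamma_\delta$. Then $\bigcup_{H\in U}N_H$ and $\bigcap_{H\in U}N_H$ are basic, with parameters $\bigcup U$ and $\bigcap U$ respectively.

Indeed, if $U$ has no maximum, (A1) shows that the union is $(\bigcup U)+mG$. If $U$ has no minimum, the intersection is $(\bigcap U)^{[m]}$ for $m>0$ and $\bigcap U$ for $m=0$.

**(A3) Scaling.** Let $k\ne0$. For modulus $p^r$, define the shape $N^{(k)}$ by increasing $r$ and $s$ by $v_p(k)$. For modulus $0$, put $N^{(k)}=N$. Then
$$x\in N_H\iff kx\in N_H^{(k)}.$$

For modulus $0$ this is clear. Otherwise integers prime to $p$ act invertibly on the quotients, so assume $k=p^e$. Quotients by convex subgroups $H'$ are torsion-free, so $x\in H'+p^jG$ if and only if $p^ex\in H'+p^{j+e}G$. This handles the second shape. It also shows that $x\in H^{[p^s]}$ if and only if $p^ex\in H^{[p^{s+e}]}$. Applying this to the elements $x-p^rg$ handles the third shape.

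**(A4) Sums.** Negatives and sums of standard cosets are standard.

For sums, let $g$ be the gcd of the two moduli. If $g=1$, the sum is $G$. Otherwise add $gG$ to both cosets. This leaves the sum unchanged and makes both standard of modulus $g$. If their parameters differ, (A1) shows that the sum is the coset with the larger parameter. If the parameters agree, add the constants and take the larger group.

**(A5) Helly property.** Finitely many cosets of positive modulus that meet pairwise have a common point.

By the Chinese remainder theorem, assume that all moduli are powers of one prime $p$. Induct on the sum of the exponents. If two moduli agree, one of the two cosets contains the other, and we discard the larger. Otherwise, if at least two cosets remain, add $p^{r-1}G$ to the one of largest modulus $p^r$. The others are invariant under $p^{r-1}G$, so this does not affect whether the intersection is empty.

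**(A6) Perturbation.** Let $L$ be any convex subgroup, and suppose that $y\notin L+mG$ and $y'-y\in L$. Then $y$ and $y'$ have the same sign and lie in the same standard cosets of modulus $m$.

The signs agree because $y\notin L$. If $H\supseteq L$, then $y'-y\in N_H$. If $H\subsetneq L$, then $k_H+N_H\subseteq L+mG$ contains neither element.

## 3. Quantifier elimination for cosets

Let $\Phi$ be a finite set of atoms in $\xi$. We always assume that, with each inclusion atom, $\Phi$ contains its version with $k=0$. Write $C\approx_\Phi C'$ if $\rho(C)=\rho(C')$ and the two tuples satisfy the same instances of the atoms in $\Phi$. This is a $\emptyset$-definable equivalence relation. Write $C\approx C'$ if it holds for all $\Phi$.

**Lemma 3.1.** There are finitely many conjunctions of literals $\psi_i(\xi,\theta)$ and $\emptyset$-definable sets $V_i$ in $\Gamma$ such that the sets $\psi_i(\cdot,\theta)$, for $\theta\in V_i$, list the $\approx_\Phi$-classes without repetition.

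*Proof.* We describe the class of $C$. First record $\rho(C)$ and the truth values of the sign atoms.

Consider an atom $\lambda(\xi)\subseteq k_H+N_H$, with $H\in\Gamma_\delta$. The set $\lambda(C)$ is a coset of a group $M$ determined by $\rho(C)$. Put
$$U^+=\{H:\lambda(C)\subseteq N_H\},\qquad U^-=\{H:M\subseteq N_H,\ \lambda(C)\cap N_H=\emptyset\}.$$
Record the conditions
$$\lambda(\xi)\subseteq\bigcap_{H\in U^+}N_H,\qquad \lambda(\xi)\not\subseteq\bigcup_{H\in U^-}N_H,$$
omitting a condition if its index set is empty. They are literals by (A2), and they hold of $C$. If $U^-$ has a maximum, also record the truth value of the atom there.

Any tuple satisfying the recorded literals has the same sets $U^\pm$. For $H\in U^+$, the atom holds exactly when $k_H\in N_H$. Outside $U^+\cup U^-$ it fails, since $M\not\subseteq N_H$. At a nonmaximal element of $U^-$ it fails by (A1). So the recorded literals define the class of $C$.

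Only finitely many forms of conjunction occur. The form and its parameters are $\emptyset$-definable functions of the class. Let $V_i$ be the set of parameters occurring with the $i$-th form. ∎

**Lemma 3.2.** If $C\approx C'$ and $a\in G$, then $(C,a)\approx(C',a')$ for some $a'\in G$.

*Proof.* By saturation and Lemma 3.1, it suffices to transfer finitely many literals with fixed parameters in $\Gamma$. Choose tuples $c,c'$ of representatives of $C,C'$. Let $M$ be the product of the basic groups underlying $C$.

*Matched pairs.* Call $(D,D')$ *matched* if
$$D=Z-\lambda(c),\qquad D'=Z-\lambda(c'),$$
where $Z$ is a standard coset of a group $N\supseteq\lambda(M)$. Every standard coset is matched with itself. By (A4), matched pairs are closed under sums and differences.

Since $C\approx C'$, we have $0\in D$ if and only if $0\in D'$. For modulus $0$ we also have $D>0$ if and only if $D'>0$. Indeed, the order relation between $\lambda(c)$ and $k_H+H$ is determined by the atoms $\lambda(C)>0$ and $\lambda(C)\subseteq j_H+H$ for $|j|\le|k|$.

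Taking differences, we see that passing from unprimed to primed cosets preserves whether two cosets meet. It also preserves the order between cosets of modulus $0$.

*Reduction.* The *position* of an element relative to a coset means inside or outside for positive modulus, and below, inside or above for modulus $0$.

An atom $lx+\lambda(C)\subseteq Z$ is always false if $\lambda(M)$ is not contained in the group of $Z$. Otherwise it says $lx\in Z-\lambda(c)$. An atom $lx+\lambda(C)>0$ says $lx>H-\lambda(c)$, where $H$ is the convex hull of $\lambda(M)$. Literals with $l=0$ transfer by hypothesis.

By changing signs and using (A3), make all remaining coefficients equal to one $l>0$. Replace $lx$ by a new variable, and require it to lie in $p^{v_p(l)}G$ for each $p\mid l$. We are reduced to the following task: given finitely many matched pairs $(D_j,D'_j)$ and $a\in G$, find $a'$ having the same positions relative to the $D'_j$ as $a$ has relative to the $D_j$.

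*Positive moduli.* Suppose first that all moduli are positive. By (A5), corresponding subfamilies have nonempty intersection simultaneously. Let $D_0$ be the intersection of those $D_j$ containing $a$, and define $D'_0$ correspondingly. We must show that the remaining $D'_j$ do not cover $D'_0$.

By Neumann's lemma [N], cosets of infinite index can be omitted from a finite covering of a group by cosets. So consider only those remaining $D_j$ whose group meets the group of $D_0$ in a subgroup of finite index. Count the uncovered points of $D_0$ modulo the intersection of these subgroups. By inclusion–exclusion, the count depends only on the groups and on which intersections are nonempty. It is therefore the same for $D'_0$, and it is positive.

*The general case.* Let $n\ge2$ be a common multiple of the positive moduli. Let $I\ni a$ and $I'$ be the convex sets defined by the required positions of modulus $0$. It suffices to find a matched pair $(E,E')$ of modulus $0$ with
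$$a\in E,\qquad E'\subseteq I'+nG.\tag{3}$$
Indeed, add the cosets $E+p^{v_p(n)}G$, for $p\mid n$, to those of positive modulus. The previous case gives a solution of the congruence conditions in $E'+nG$. Translating it by an element of $nG$ puts it in $I'$.

Comparing bounds by order and inclusion, we can define $I$ by one lower bound at a coset $D_1$ and one upper bound at a coset $D_2$. Each bound either includes or excludes its coset. The corresponding primed bounds define $I'$. A missing bound is represented by the included coset $G$.

Write $D_i=d_i+H_i$ and $D'_i=d'_i+H_i$, and put $u=d_2-d_1$ and $u'=d'_2-d'_1$. Let $H$ be the union of $H_1$, $H_2$ and all groups $s_n(y)$ not containing $u$. Then $H\in\Gamma$, and $d_1\le a\le d_2$ modulo $H$. If $u\in H$, then $H=H_1\cup H_2$.

**Case 1: $u\in k_H+H$ for some $k\ge0$.** Then $E=a+H$ equals $D_1+j_H+H$ for some $j$. Put $E'=D'_1+j_H+H$.

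If $D_i$ is disjoint from $E$ or equal to $E$, the $i$-th bound holds on all of $E$, so its primed version holds on all of $E'$. The remaining possibility is $D_i\subsetneq E$. It cannot occur for both $i$, since then $u\in H$ and $H$ is one of the $H_i$. Hence $I'\cap E'$ is a nonempty initial or final segment of $E'$. Such a segment meets every coset of $nH$ in $E'$, which gives (3).

**Case 2: $u>k_H+H$ for all $k\ge0$.** The same holds for $u'$, because $(u+H,u'+H)$ is matched. Whether $G/H$ is discrete or dense, there is $w>H$ with $(n+2)w<u'$. Then
$$d'_1+[w,(n+1)w]\subseteq I'.$$
Let $K$ be the intersection of the groups $s_n(y)$ containing $u$, or $G$ if there are none. Put $E=D_1+K$ and $E'=D'_1+K$. Since $u\in K$, we have $H\subseteq K$ and $a\in E$.

We claim that $K\subseteq\langle w\rangle+nG$. Otherwise some $y\in K$ has $s_n(y)\supseteq\langle w\rangle\supsetneq H$. By the definition of $H$, the group $s_n(y)$ contains $u$. It therefore contains $K$, and hence $y$, which is absurd. Now (2) gives (3). ∎

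**Proposition 3.3.** $C\approx C'$ if and only if $C\equiv_\Gamma C'$.

*Proof.* Suppose $C\approx C'$. Membership $x\in\xi_i$ is expressed by the atom $x-\xi_i\subseteq N_H$, where $H=\rho(\xi_i)$. So Lemma 3.2 yields tuples of representatives $c\approx c'$.

The maps between $\approx$-equivalent tuples of $G$, extended by the identity on $\Gamma$, preserve all atomic formulas of the group, the membership relations, and the relations on $\Gamma$. By Lemma 3.2 they form a back-and-forth system. Thus $c\equiv_\Gamma c'$, and so $C\equiv_\Gamma C'$. The converse is clear. ∎

**Lemma 3.4.** Let $A$ be a small set of cosets and $X$ a definable set. Suppose that $\xi\equiv_{A\Gamma}\xi'$ implies $(\xi,\eta)\in X\Leftrightarrow(\xi',\eta)\in X$ for all $\eta$. Then $X$ has the form (1), with $C$ from $A$ and with each $W_i$ definable over $C\ulcorner X\urcorner$.

*Proof.* By Proposition 3.3 and compactness, a single condition $(\xi,C)\approx_\Phi(\xi',C)$ implies that the fibres of $X$ at $\xi$ and $\xi'$ agree. Take $\psi_i,V_i$ from Lemma 3.1 and put
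$$W_i=\{(\theta,\eta):\theta\in V_i,\ \exists\xi\,(\psi_i(\xi,C,\theta)\wedge(\xi,\eta)\in X)\}.$$
This gives (1), including disjointness.

It remains to see that the $W_i$ are definable in $\Gamma$. If $X$ is $\emptyset$-definable and $A=\emptyset$, this holds by the definition of $\Gamma$. In that case each fibre of $X$ over $\xi$ is a fibre of some $W_i$. Consequently $\Gamma$ is *stably embedded*: every definable subset of a product of its sorts is definable with parameters in $\Gamma$. This applies to the $W_i$ in general. ∎

Taking $A=\emptyset$ proves Theorem A(1). For uniformity, note that the construction in Lemma 3.1 is the same in all models, and apply the compactness step to the theory of all convex expansions of the given language.

We will also use the following consequence of Proposition 3.3 and compactness.

**(Q)** For every definable relation $R(x,\eta)$, with $x\in G$ and $\eta$ in $\Gamma$, there are finitely many terms $k_ix-b_i$ with $k_i>0$, and finitely many moduli, such that $R(x,\cdot)$ depends only on the signs of these terms and on which standard cosets of these moduli contain them.

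## 4. Definable cuts and nests

The first lemma extends the description of definable end segments in [V].

**Lemma 4.1.** The code of a definable initial segment $I$ of $G$, with $\emptyset\ne I\ne G$, is interdefinable with a coset of modulus $0$.

*Proof.* The stabilizer $H=\{d:I+d=I\}$ is a proper convex subgroup, definable from $\ulcorner I\urcorner$. For each $d>H$ there is $x\in I$ with $x+d\notin I$. If $G/H$ is discrete, $I/H$ therefore has a maximum, and this coset codes $I$.

Suppose that $G/H$ is dense. Call $(k,b)$, with $k>0$, a *centre* if
$$kx_0\le b\le kx_1\pmod H\qquad\text{for all }x_0\in I,\ x_1\notin I.$$
Apply (Q) to $I$, and let $n$ be the product of the positive moduli. Suppose that no $(k_i,b_i)$ is a centre. For each $i$ there is then an element $\varepsilon_i>H$ of the form $k_ix_0-b_i$ with $x_0\in I$, or of the form $b_i-k_ix_1$ with $x_1\notin I$.

By density and saturation, choose $d>H$ such that $L=\langle d\rangle$ contains no $\varepsilon_i$. Choose $x\in I$ with $x+nd\notin I$. For each $i$, either $k_i(x+nd)-b_i>\varepsilon_i$ or $k_ix-b_i<-\varepsilon_i$. Hence $k_ix-b_i\notin L$. Replacing $x$ by $x+nd$ changes this term by an element of $L\cap nG$. By (A6), all the data in (Q) are unchanged, a contradiction.

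So a centre $(k,b)$ exists. The difference $x_1-x_0$ can be any $d>H$, so by density $b+H$ is determined by $I$ and $k$. Conversely, $I$ is defined by $kx<b$ or by $kx\le b$, modulo $H$. ∎

A *definable nest* is a definable family $(D_H)_{H\in U}$, with $\emptyset\neq U\subseteq\Gamma_\delta$, where $D_H$ is a coset of $N_H$ for a fixed shape and $D_H\subseteq D_{H'}$ whenever $H\subseteq H'$. Its intersection may be empty. The next lemma shows that it becomes nonempty after scaling.

**Lemma 4.2.** For every definable nest of modulus $p^r$, there is $k\ge1$ with
$$\bigcap_{H\in U}\big(kD_H+N_H^{(k)}\big)\ne\emptyset.$$

*Proof.* Suppose not. The case $k=1$ shows that $U$ has no minimum, and that $N_H$ is not eventually constant as $H$ decreases.

Apply (Q) to the relation $x\in D_H$. For each $i$, the element $b_i$ lies outside $k_iD_H+N_H^{(k_i)}$ for all sufficiently small $H\in U$. Put $e_i=v_p(k_i)$, and choose $H_1\in U$ such that
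$$k_ix-b_i\notin H_1+p^{r+e_i}G\qquad\text{for all }i\text{ and all }x\in D_{H_1}.\tag{4}$$

There is $H'\subsetneq H_1$ in $U$ with $H_1\not\subseteq H'+pG$. Otherwise all these quotients $H_1/H'$ would be $p$-divisible, and (A1) would give $N_{H'}=H_1+p^rG$ for all $H'\subsetneq H_1$ in $U$.

Choose $h\in H_1\setminus(H'+pG)$ and $H_2\subsetneq H'$ in $U$. Let $n$ be the product of the positive moduli in (Q) that are prime to $p$, and put $d=np^{r-1}h$. By (A3), $d\notin H'+p^rG$, so $d\notin N_{H_2}$. For $x\in D_{H_2}$ we thus have $x+d\notin D_{H_2}$.

However, $x$ and $x+d$ have the same data in (Q). To check this, consider the $i$-th term and a modulus $m$ from (Q).

- If $m$ is a power of another prime, or divides $p^{r+e_i-1}$, then $k_id\in mG$.
- Otherwise $m=0$ or $p^{r+e_i}\mid m$. Then (4) allows us to apply (A6) with $L=H_1$.

The signs also agree, by (4) and (A6). This contradicts (Q). ∎

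## 5. Canonical parameters

Let $B=\operatorname{acl}(B)$ be small and let $Y$ be a nonempty $B$-definable set. The group $\operatorname{Aut}(\mathcal G/B)$ acts on the compact space of complete types over $\mathcal G$ concentrating on $Y$. By Zorn's lemma, there is a minimal nonempty closed invariant subset $P$. Fix $q(y)\in P$.

**Lemma 5.1.** Suppose that a family of open subsets of $P$ is linearly ordered by inclusion and permuted by $\operatorname{Aut}(\mathcal G/B)$. Then each member is $\emptyset$ or $P$.

*Proof.* The complements of the members different from $P$ form a chain of nonempty closed sets. Their intersection is nonempty, closed and invariant, so it is $P$. ∎

**Lemma 5.2.** Let $f$ be a $B$-definable map from $Y$ to a $\emptyset$-definable linear order $\Lambda$. Let $A\subseteq B$, and suppose that every $B$-definable initial segment of $\Lambda$ is $A$-definable. If $J,J'$ are definable initial segments conjugate over $A$, then
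$$q\vdash f(y)\in J\iff q\vdash f(y)\in J'.$$

*Proof.* Suppose $q\vdash f(y)\in J'\setminus J$. By Lemma 5.1, all types in $P$ place $f(y)$ in the same definable initial segments. Hence $q$ places $f(y)$ outside every $B$-conjugate of $J$. All these conjugates are therefore contained in $J'$.

By compactness, $J$ belongs to a $B$-definable family of initial segments contained in $J'$. The union $K$ of this family satisfies $J\subseteq K\subseteq J'$, and it is $A$-definable. Conjugating over $A$ gives $J'\subseteq K\subseteq J$, a contradiction. ∎

For the rest of this section, $A$ is the set of all cosets in $B$. By Lemma 4.1, Lemma 5.2 applies with $\Lambda=G$.

**Lemma 5.3.** Let $f:Y\to G$ be $B$-definable. Suppose $q\vdash f(y)\in D$, where $D$ is a coset of a basic group $N_{H_0}$ of positive modulus. Then $D\in\operatorname{dcl}(A,H_0)$.

*Proof.* For $H$ in the sort of $H_0$, let $O_H$ be the set of types in $P$ that place $f(y)$ in some coset of $N_H$ from $\mathcal G$. These open sets increase with $H$ and are permuted by $\operatorname{Aut}(\mathcal G/B)$. By Lemma 5.1, $O_H=P$ for every $H\equiv_BH_0$.

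For such $H$, let $F_H$ be the set of cosets that occur. It is finite, since $P$ is compact. The assignment $H\mapsto F_H$ is equivariant over $B$. So a single formula over $B$ defines $F_H$ from $H$, and all $F_H$ have the same size $\ell$. For $H\subseteq H'$ realizing $\operatorname{tp}(H_0/B)$, the natural map $F_H\to F_{H'}$ is surjective, hence bijective.

By compactness, there is a $B$-definable set $U\ni H_0$ on which the same formula defines $\ell$-element sets $F_H$ of cosets of $N_H$, with bijective natural maps between them. There are then exactly $\ell$ nests $(D_H)_{H\in U}$ with $D_H\in F_H$. Each is definable from $B$ and its member at $H_0$. They are permuted by $\operatorname{Aut}(\mathcal G/B)$, so their codes lie in $\operatorname{acl}(B)=B$.

Apply Lemma 4.2 to the nest through $D$, and put
$$E=\bigcap_{H\in U}\big(kD_H+N_H^{(k)}\big)\neq\emptyset.$$
By (A2), $E$ is a coset of a basic group with parameter $\bigcap U$. Both $E$ and this parameter are $B$-definable, so $E\in A$. Finally, (A3) gives
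$$D=\{x:kx\in E+N_{H_0}^{(k)}\}.\qquad∎$$

**Proposition 5.4.** Let $X$ be a definable set of tuples $(x,\eta)$, with $x\in G^n$ and $\eta$ in $\Gamma$. Let $A$ be the set of cosets in $B=\operatorname{acl}(\ulcorner X\urcorner)$. If $a\equiv_{A\Gamma}a'$, then the fibres $X_a$ and $X_{a'}$ are equal.

*Proof.* Write $X$ as an instance of a formula $\varphi(x,\eta,y)$, where $y$ ranges over $G$ and $\Gamma$. Let $Y$ be the $B$-definable set of all $y$ for which this formula defines $X$. Choose $P$ and $q$ as above.

Let $b$ realize $q$ in a larger monster model $\mathcal G^*$, and let $g$ be the subtuple of $b$ in $G^*$. We show that $(a,g)\approx(a',g)$ in $\mathcal G^*$. Proposition 3.3 then gives $\varphi(a,\eta,b)\leftrightarrow\varphi(a',\eta,b)$ for all $\eta$. This suffices because $b\in Y^*$.

A linear form evaluated at the two tuples gives elements
$$z=c-u,\qquad z'=c-u',$$
where $c$ is a linear form in $g$, and $u,u'\in G$ satisfy $u\equiv_{A\Gamma}u'$. Lemma 5.2, applied to $(-\infty,u]$ and $(-\infty,u']$, shows that $z>0$ if and only if $z'>0$.

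*Standard cosets with parameter in $\mathcal G$.* Let $Z$ be such a coset, with parameter $H$. The cosets $u+Z$ and $u'+Z$ are conjugate over $AH$. If the modulus is positive and $c$ lies in one of them, they are equal by Lemma 5.3. If the modulus is $0$, write $u+Z$ as a difference of two initial segments and apply Lemma 5.2. In both cases,
$$z\in Z^*\iff z'\in Z^*.\tag{5}$$

*Standard cosets with parameter in $\mathcal G^*$.* Let $Z$ have parameter $H\in\Gamma_\delta^*$ and modulus $m$. Put $d=z'-z$, which lies in $G$. If $d\in H+mG^*$, there is nothing to prove.

Otherwise there is $S\in\Gamma$, defined in $\mathcal G$, with
$$d\notin S+mG,\qquad H\subseteq S^*.$$
For $m>0$, take $S=s_m(d)$. For $m=0$, take the union of the members of $\Gamma_\delta$ not containing $d$.

If $H=S^*$, then (5) applies to $Z$. If $H\subsetneq S^*$, then $Z\subseteq S^*+mG^*$ by (A1). By (5), this last group contains both of $z,z'$ or neither. It does not contain their difference, so it contains neither. Hence neither lies in $Z$. ∎

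**Proof of Theorem A(2).** Let $A$ be the set of cosets in $\operatorname{acl}(\ulcorner X\urcorner)$. Pull $X$ back along the maps $(a,H)\mapsto(H,a+N_H)$. The resulting set $\widetilde X$ has variables in $G$ and $\Gamma$, and its code is interdefinable with that of $X$.

By Proposition 5.4 and Lemma 3.4, $\widetilde X$ is definable over $A\Gamma$. Hence so is $X$, and Lemma 3.4 applies to $X$ itself. It gives (1) with $C$ from $A$ and
$$\ulcorner W_i\urcorner\in\operatorname{dcl}(C\ulcorner X\urcorner)\subseteq\operatorname{acl}(\ulcorner X\urcorner).\qquad∎$$

## 6. Pure groups

Assume that $G$ is pure. Let $\Lambda_n$ be the chain of convex subgroups represented in the auxiliary sorts $\mathcal S_p,\mathcal T_p,\mathcal T_p^+$ of [CH], for $p\mid n$. Colour it by all its $\emptyset$-definable subsets. We use three published results.

- **(F1)** Every definable subset of $\Lambda_n^l$ is definable in the coloured chain $\Lambda_{n'}$, for some multiple $n'$ of $n$. No parameters are needed if the set is $\emptyset$-definable. This is [CH, Theorem 1.13], applied to formulas whose free variables are auxiliary.
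- **(F2)** Every proper definable convex subgroup is an intersection of members of $\Lambda_n$, for some $n$ [DF, Theorem 4.1].
- **(F3)** In a coloured chain, every formula is equivalent to a Boolean combination of $\emptyset$-definable unary predicates and $\emptyset$-definable monotone binary relations [Si, Proposition 4.1]. Here $R$ is *monotone* if $x'\le x$, $R(x,y)$ and $y\le y'$ imply $R(x',y')$.

**Proof of Theorem A(3).** By (F2), each $H\in\Gamma$ is definable from a definable subset of some $\Lambda_n$. By (F1), it lies in the definable closure of the auxiliary sorts.

Now let $W$ be definable in $\Gamma$. Put $B=\operatorname{acl}(\ulcorner W\urcorner)$ and $A=\Gamma\cap B$. We show that $W$ is $A$-definable. Applied to the $W_i$, this completes the proof.

By the first paragraph, $\ulcorner W\urcorner=f(\gamma)$ for some $\emptyset$-definable map $f$ and some $\gamma\in\Lambda_n^l$. By (F1), the relation $f(y)=f(z)$ is $\emptyset$-definable in a coloured chain $\Lambda=\Lambda_{n'}$. Choose $P$ and $q$ as in Section 5 for $Y=\{y:f(y)=f(\gamma)\}$.

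A nonempty $B$-definable initial segment $J$ of $\Lambda$ has union $K\in A$. It equals $\{H:H\subseteq K\}$ or $\{H:H\subsetneq K\}$, so it is $A$-definable. Thus Lemma 5.2 applies to each coordinate of $y$.

By (F3), the formula $f(y)=f(\gamma)$ is a Boolean combination of parameter-free formulas in $y$, parameter-free formulas in $\gamma$, and conditions $y_i\in J(\gamma)$ with $J(\gamma)$ an initial segment. For $\sigma\in\operatorname{Aut}(\mathcal G/A)$, Lemma 5.2 therefore gives $q\vdash f(y)=f(\sigma\gamma)$. Hence $f(\sigma\gamma)=f(\gamma)$, and $\sigma$ fixes $\ulcorner W\urcorner$. ∎

**Proof of Theorem B.** An imaginary $e$ is the code of an equivalence class $X$. Theorem A(2) gives $C$ and $\ulcorner W_i\urcorner\in\Gamma^{\rm eq}$, all algebraic over $e$, which together define $X$. In the pure case, Theorem A(3) replaces the $\ulcorner W_i\urcorner$ by elements of $\Gamma\cap\operatorname{acl}(e)$. These are interdefinable with cosets. ∎

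Adding sorts for finite sets of tuples gives full elimination of imaginaries, because $e$ is interdefinable with the finite set of $e$-conjugates of its weak code.

## 7. Two limits on further improvement

**Algebraic closure cannot be replaced by definable closure.** Let $G=\mathbb Z_{(5)}\subseteq\mathbb Q$ and $X=\{x:x\equiv\pm1\pmod{5G}\}$. The basic groups are $0$, $5^rG$ and $G$.

Multiplication by $4$ is an automorphism fixing $X$. It fixes a coset $a+N$ only if $3a\in N$, that is, only if $a\in N$. So every coset in $\operatorname{dcl}(\ulcorner X\urcorner)$ is $\emptyset$-definable. But $X$ is not $\emptyset$-definable, since multiplication by $2$ moves it.

**The auxiliary sorts of [CH] do not suffice.** Order $I=\mathbb Q\times\{0,1\}\times\mathbb Q$ lexicographically. Let $G=\bigoplus_{i\in I}R_i$, with larger indices dominating. Here $R_i=\mathbb Z$ if the middle coordinate of $i$ is $0$, and $R_i=\mathbb Z+\sqrt2\,\mathbb Z$ otherwise. The members of the chains $\Lambda_n$ are $0$ and the partial sums $G_{<i}$ and $G_{\le i}$.

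Discreteness of $G/G_{<i}$ detects the middle coordinate of $i$. So the maximal interval $\{0\}\times\{0\}\times\mathbb Q$ on which that coordinate is constant is definable. Hence so is the sum $H$ of all components below this interval.

Order automorphisms of $I$ preserving the first two coordinates fix $H$. They give infinite orbits to all $G_{<i}$ and $G_{\le i}$. The basic groups with parameter $0$ are $0$ and the groups $p^rG$, and their nonzero cosets also have infinite orbits. Thus any coset that has its parameter in some $\Lambda_n$ and is algebraic over $H$ is $\emptyset$-definable. But $H$ is moved by translating the first coordinate of $I$. Theorem B therefore fails if the parameters of cosets are restricted to the auxiliary sorts of [CH].
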